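\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb,parskip}

\title{Multiplicities of Divisors and Widths of Complements of Skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cA}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be an effective ample divisor in a projective manifold $M$ of dimension $n$, and let $L$ be the Lagrangian skeleton of its complement. Suppose that the maximal multiplicity of $D$ is below a threshold depending only on the polarised manifold. We show that the Gromov width of $M\setminus L$ lies between this multiplicity and $n$ times it. It equals the multiplicity if $D$ has simple normal crossings or isolated singularities, and in particular whenever $M$ is a surface. We also show that $L$ is superheavy whenever $K_M+\lct(D)D$ is nef, whatever the singularities of $D$.
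\end{abstract}

\section{Introduction}
\subsection{Background}
Removing a set of measure zero from a symplectic manifold can shrink the largest ball that it contains. We measure this with two capacities.

\begin{defn}[Gromov Width and Barriers]
The capacity of a round ball of radius $\varrho$ in $\mathbb{C}^n$ is $\pi\varrho^2$. The Gromov width $W_G(U)$ of a symplectic $2n$-manifold $U$ is the supremum of the capacities of the balls which embed symplectically in $U$. We call a closed set $L\subset U$ a barrier if $W_G(U\setminus L)<W_G(U)$.
\end{defn}

\begin{defn}[Hofer--Zehnder Capacity]
A compactly supported function $H\geq 0$ on $U$ is admissible if it attains its maximum on a non-empty open set and its Hamiltonian flow has no non-constant closed orbit of period at most $1$. The supremum of $\max H$ over all admissible $H$ is denoted $c_{HZ}(U)$. It satisfies $W_G(U)\leq c_{HZ}(U)$.
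\end{defn}

Biran \cite{Biran} found that the skeleton $L$ of the complement of a smooth hypersurface dual to $k[\omega]$ in a K\"ahler manifold $M$ satisfies $W_G(M\setminus L)\leq 1/k$. Lu \cite{Lu} removed an auxiliary hypothesis from this theorem. Both proofs rest on the fact that $M\setminus L$ is a disc bundle over the hypersurface.

For a singular divisor there is no such bundle, and the degree no longer controls the width \cite{Op}. Opshtein and Schlenk \cite{OS} raised the problem of identifying the singular polarisations for which the width is small, and obtained bounds for products of grids in real dimension four. Gathercole \cite{Ga2} proved upper bounds in all dimensions by stretching the neck. He assumes that $M$ is rationally connected in a symplectic sense, that the divisor supports $c_1(M)$ and carries a system of commuting Hamiltonians, and that a number $\tilde\sigma_{crit}$ computed from these data is non-positive. His bounds are tight for the Clifford torus and for generic lines in $\mathbb{CP}^2$, but for a smooth hypersurface in $\mathbb{CP}^n$ they lose a factor of $n$.

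A related question is whether $L$ is superheavy in the sense of \cite{EP}. Results of this kind are known for smooth or normal crossings divisors under assumptions on $c_1(M)$ \cite{TV,BSV,Sun}, and for divisors with commuting Hamiltonians in monotone manifolds \cite{Ga1}.

We treat both questions for arbitrary singularities in an arbitrary projective manifold.

\subsection{Algebro-geometric Setting}
Throughout, $(M,J)$ is a connected complex projective manifold of dimension $n$ with a K\"ahler form $\omega$, and
\[
D=\sum_{i=1}^\ell\kappa_iD_i,\qquad \kappa_i\in\mathbb{R}_{>0},
\]
is Poincar\'e dual to $[\omega]$. The $D_i$ are distinct prime divisors, and $f_i$ denotes a local equation for $D_i$. We write $|D|$ for the support of $D$, and $X=M\setminus|D|$.

Put $d^cf=-df\circ J$. By the $\partial\bar\partial$-lemma there is a unique function $\phi$ on $X$ such that $dd^c\phi=\omega$, $\min\phi=1$, and $\phi+\frac1{2\pi}\sum\kappa_i\log|f_i|$ extends smoothly across $|D|$. We set $\phi=+\infty$ on $|D|$. The Liouville form $\theta=d^c\phi$ has Liouville field $Z=\nabla\phi$, whose flow $\varphi^\tau$ is defined on $X$ for all $\tau\leq0$.

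\begin{defn}[Skeleton]
The skeleton of $D$ is $L=\bigcap_{\tau\geq0}\varphi^{-\tau}(X)$.
\end{defn}

When $\phi$ is Morse, $L$ is the union of the stable manifolds of its critical points, which are isotropic, as in \cite{Biran}. We do not need $\phi$ to be Morse.

\begin{defn}[Multiplicity and Log Canonical Threshold]
Let $\mult_xD=\sum\kappa_i\mult_xD_i$ and $\mult(D)=\max_x\mult_xD$. Let $\lct(D)$ be the supremum of those $q$ for which $\prod|f_i|^{-2q\kappa_i}$ is locally integrable everywhere.
\end{defn}

These invariants satisfy (see \cite[Chapter 9]{Laz})
\begin{equation}\label{skoda}
\frac1{\mult(D)}\leq\lct(D)\leq\frac n{\mult(D)}.
\end{equation}

The Seshadri constant $\varepsilon(x)$ is the supremum of those $A$ for which $[\omega]-A[E]$ is a K\"ahler class on the blow-up at $x$, where $E$ is the exceptional divisor. The number $\varepsilon=\inf_x\varepsilon(x)$ is positive, and it is at least $1$ for a very ample class \cite[Chapter 5]{Laz}. Let $r$ be the minimal number of generators of $H^2(M;\mathbb{Z})$, and put
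\[
\epsilon_0=\min\left\{\frac1{3n+r},\,\varepsilon\right\}.
\]
This number depends only on $M$ and $[\omega]$.

\subsection{Statement of Results}

\begin{thm}\label{T:1}
Suppose that $[\omega]$ is integral and $\mult(D)\leq\epsilon_0$. Then
\[
\mult(D)\leq W_G(M\setminus L)\leq c_{HZ}(M\setminus L)\leq\frac n{\lct(D)}\leq n\mult(D).
\]
If $|D|$ has simple normal crossings, or is smooth outside a finite set, then
\[
W_G(M\setminus L)=c_{HZ}(M\setminus L)=\mult(D).
\]
\end{thm}

A rational class can be made integral by rescaling. For the next theorem, $c([M],H)$ denotes the spectral invariant of the fundamental class over $\mathbb{Q}$, with the sign conventions of \cite{EP}. The class $[\omega]$ need not be rational.

\begin{thm}\label{T:2}
Suppose that $K_M+\lct(D)D$ is nef. Then every Hamiltonian $H$ supported in $M\setminus L$ satisfies
\[
c([M],H)\leq\frac n{\lct(D)}.
\]
Consequently $L$ is superheavy, and $W_G(M\setminus L)\leq c_{HZ}(M\setminus L)\leq n/\lct(D)$.
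\end{thm}

The lower bound in Theorem \ref{T:1} comes from the inequality
\begin{equation}\label{lower}
W_G(M\setminus L)\geq\min\{\mult(D),\varepsilon\},
\end{equation}
which holds for every $D$ (Proposition \ref{balls}). Together with Theorem \ref{T:1}, it settles the problem of Opshtein and Schlenk for algebraic divisors.

\begin{cor}[Small Complements]
Fix $(M,\omega)$ with $[\omega]$ integral. Along any sequence of divisors dual to $[\omega]$, the width $W_G(M\setminus L)$ tends to $0$ if and only if $\mult(D)$ does. The skeleton is a barrier whenever $\mult(D)<\epsilon_0/n$.
\end{cor}

The last sentence uses the inequality $W_G(M)\geq\varepsilon$ of \cite{MP}. On a surface, $|D|$ is always smooth outside a finite set.

\begin{cor}[Surfaces]
If $n=2$, $[\omega]$ is integral and $\mult(D)\leq\epsilon_0$, then $W_G(M\setminus L)=\mult(D)$.
\end{cor}

\begin{cor}[Hypersurfaces in $\mathbb{CP}^n$]
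Give lines in $\mathbb{CP}^n$ area $1$. Let $\Sigma$ be a reduced hypersurface of degree $d$ and maximal multiplicity $\mu$, with isolated singularities or simple normal crossings, and let $D=\frac1d\Sigma$. If $d\geq(3n+1)\mu$, then
\[
W_G(\mathbb{CP}^n\setminus L)=\frac\mu d.
\]
\end{cor}

For example, the width doubles when a smooth hypersurface of large degree acquires a single node.

The hypothesis of Theorem \ref{T:2} always holds if $K_M$ is nef. At the other extreme we have the following.

\begin{cor}[Log Canonical Pairs]
Suppose that $M$ is Fano and $[\omega]=c_1(M)$. If $(M,D)$ is log canonical, then $L$ is superheavy and $W_G(M\setminus L)\leq n$.
\end{cor}

For normal crossings divisors this condition is Hypothesis A of \cite{BSV}, and for hyperplane arrangements it is the condition $\tilde\sigma_{crit}\leq0$ of \cite{Ga2}. Some condition is needed, since the skeleton of a single hyperplane in $\mathbb{CP}^n$ is a point.

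We do not know whether the equality in Theorem \ref{T:1} holds for all singularities when $n\geq3$. We have not optimised $\epsilon_0$, and for smooth divisors of low degree the theorem of Biran and Lu remains stronger.

The proofs use no model neighbourhood of $D$ and no Reeb dynamics. In Section \ref{inflation} we inflate along $D$. In Section \ref{actions} we let the inflation travel along a long cylinder, and show that the action of a Floer solution is then bounded by the order of contact with $D$ of a limiting holomorphic arc. For a generic arc this order is controlled by $\lct(D)$. For the sharp bound we prescribe the arc. The arcs needed cannot in general be parametrised by $M$, so in Section \ref{arcs} we parametrise them by a torus bundle over $M$. In Section \ref{degree} we select a point of this bundle by parallel transport along the solution itself. Virtual techniques enter only through the spectral invariants in Theorem \ref{T:2}.

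Several ingredients have precedents. The travelling inflation is a subgeodesic ray associated with deformation to the normal cone (compare \cite{RW}). The degree argument follows the scheme of Hofer and Viterbo \cite{HV}. The parallel transport is a hands-on substitute for Floer homology with local coefficients \cite{AFO,BDHO}. Floer theory was related to the multiplicity and log canonical threshold of an isolated singularity by McLean \cite{McL}, and to contact loci in \cite{BFLN}.

\section{Inflation along $D$}\label{inflation}

\begin{lem}\label{contraction}
The set $L$ is compact and invariant under the Liouville flow. For every neighbourhood $U$ of $L$ there is $\tau$ such that $\varphi^{-\tau}(X)\subset U$.
\end{lem}
\begin{proof}
Take a log resolution of $D$ which is an isomorphism over $X$. In suitable coordinates on it, $\phi=-\sum_{j\leq k}b_j\log|y_j|+(\text{smooth})$ with all $b_j>0$. Near the divisor, $|d\phi|$ is therefore bounded below by a multiple of $1/\min_{j\leq k}|y_j|$. The resolution map is Lipschitz, so there are $C,\eta,T_0>0$ such that $|\nabla\phi|\geq Ce^{\eta\phi}$ on $\{T_0\leq\phi<\infty\}\subset M$.

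Since $d\phi(Z)=|\nabla\phi|^2$, every backward trajectory enters $X_0=\{\phi\leq T_0\}$ within a time $\tau_0$ which is independent of its starting point. Thus
\[
\varphi^{-\tau-\tau_0}(X)\subset\varphi^{-\tau}(X_0)\subset\varphi^{-\tau}(X),
\]
and $L$ is the intersection of the nested compact sets $\varphi^{-\tau}(X_0)$. It is invariant because it consists of the points whose trajectories exist for all time.
\end{proof}

Given $\delta\in(0,\frac12)$, choose a smooth non-decreasing function $\beta$ with $\beta=\delta$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty]$. For $T\in\mathbb{R}$ put $\beta_T=\beta(\phi-T)$ and
\[
F_T(x)=\varphi^{\log\beta_T(x)}(x).
\]
This extends to $M$ by the identity near $|D|$, and it is the identity everywhere if $T\leq0$. Because $\theta(Z)=0$, we have $F_T^*\theta=\beta_T\theta$. Hence
\begin{equation}\label{omegaT}
\omega_T:=F_T^*\omega=\beta_T\,\omega+\beta'(\phi-T)\,d\phi\wedge d^c\phi
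\end{equation}
is a K\"ahler form. So $F_T$ is a local diffeomorphism homotopic to the identity, and is therefore a diffeomorphism. Define
\[
J_T=(F_T)_*J,\qquad G_T=\beta_T\circ F_T^{-1}-\delta\geq0.
\]
The complex structure $J_T$ is compatible with $\omega$.

\begin{lem}\label{wave}
\begin{enumerate}
\item $\partial_TF_T=-(\nabla G_T)\circ F_T$, where the gradient is taken in the metric $\omega(\cdot,J_T\cdot)$.
\item $\partial_TG_T\leq0$.
\item If $H$ is a Hamiltonian supported in $M\setminus L$, there are $\delta$ and $N>0$ such that $H\leq NG_T$ for all $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Both sides of (1), and the left side of (2), vanish near $|D|$, so we work on $X$. Write $\beta'$ for $\beta'(\phi(x)-T)$. For $\xi\in T_xX$,
\[
\omega(Z,J_T\,dF_T\xi)=(F_T^*\theta)(J\xi)=\beta_T\,d\phi(\xi),\qquad dG_T(dF_T\xi)=\beta'\,d\phi(\xi).
\]
So $\nabla G_T=(\beta'/\beta_T)Z$ at $F_T(x)$, and this is $-\partial_TF_T(x)$.

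For fixed $y$, the number $g=G_T(y)+\delta$ satisfies $g=\beta(\phi(\varphi^{-\log g}y)-T)$. Differentiating in $T$ gives $(1+\beta'|Z|^2/g)\,\partial_Tg=-\beta'$, which proves (2).

By Lemma \ref{contraction}, we can choose $\delta$ so that $\varphi^{\log2\delta}(X)$ misses the support of $H$. If $G_T(F_T(x))<\delta$, then $\beta_T(x)<2\delta$, so $F_T(x)$ lies in this set. Hence $G_T\geq\delta$ on the support of $H$, and any $N\geq\max H/\delta$ will do.
\end{proof}

\section{Families of Arcs}\label{arcs}
\subsection{Contact Loci}
An arc is a holomorphic germ $\gamma:(\mathbb{C},0)\to M$. Its order of contact with $D$ is
\[
\ord_D\gamma=\sum_i\kappa_i\ord_0(f_i\circ\gamma)\in[0,\infty].
\]
Let $M_k$ be the manifold of $k$-jets of arcs. For $a\in\{0,\dots,k\}^\ell$, let $C_a\subset M_k$ be the algebraic subset on which $\ord_0(f_i\circ\gamma)\geq a_i$ for all $i$.

\begin{lem}\label{codim}
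$\operatorname{codim}_\mathbb{C}C_a\geq\lct(D)\sum\kappa_ia_i$.
\end{lem}
\begin{proof}
Musta\c{t}\u{a} \cite{Mus} proved that, for an effective integral divisor $Y$, the jets of order at least $j$ along $Y$ have codimension at least $j\lct(Y)$. These codimensions do not depend on the level of the jets, provided it is large enough. Take $Y=qD'$, where $D'\leq D$ has rational coefficients $\kappa_i'$ and $q$ clears their denominators. We obtain $\operatorname{codim}C_a\geq\lct(D')\sum\kappa_i'a_i$. Now use $\lct(D')\geq\lct(D)$ and let $D'\to D$.
\end{proof}

Fix $k>n\mult(D)/\min\kappa_i$. For $b\leq n\mult(D)$, the condition $\ord_D\gamma\leq b$ defines an open set $U_b\subset M_k$. Its complement is the union of those $C_a$ with $\sum\kappa_ia_i>b$.

Choose holomorphic charts $\exp_y:(T_yM,0)\to(M,y)$, with derivative the identity, which depend smoothly on $y$. Their inverses can be constructed by averaging normalised local coordinates with a partition of unity in $y$. Writing jets as $\exp_y(\sum_{j=1}^kv_jz^j)$ identifies $M_k$ with $TM^{\oplus k}$ as a smooth bundle over $M$.

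\subsection{Transversals}
Let $\pi:P\to M$ be the fibre product of the circle bundles of $r$ generators of $H^2(M;\mathbb{Z})$. It is a principal $T^r$-bundle, and every line bundle on $M$ becomes trivial on $P$. Let $\sigma_i$ be the section of $\mathcal{O}(D_i)$ defining $D_i$, and fix a smooth nowhere vanishing section $\zeta_i$ of $\pi^*\mathcal{O}(D_i)$.

\begin{defn}[Transversal]
A transversal of order $b\leq n\mult(D)$ is a continuous map $\Gamma:P\to U_b$ such that the arc $\Gamma(p)$ is centred at $\pi(p)$ for all $p$.
\end{defn}

Looking at a point of maximal multiplicity shows that necessarily $b\geq\mult(D)$.

\begin{lem}\label{transversals}
There is always a transversal of order $n/\lct(D)$. If $|D|$ has simple normal crossings, or is smooth outside a finite set, there is a transversal of order $m=\mult(D)$.
\end{lem}
\begin{proof}
For $b=n/\lct(D)$, the complement of $U_b$ has complex codimension greater than $n$ by Lemma \ref{codim}. A generic smooth section of $M_k\to M$ avoids it, and we pull this section back to $P$.

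\emph{Simple normal crossings.} Consider the equations $d\sigma_i(v)=\zeta_i(p)$ for $v\in T_{\pi(p)}M$, where $i$ ranges over the components through $\pi(p)$. They have local continuous solutions by transversality of the components. They are affine in $v$, so a partition of unity gives a global solution $v(p)$. The arc $\exp_{\pi(p)}(zv(p))$ has order $\mult_{\pi(p)}D\leq m$.

\emph{Isolated singularities.} It suffices to define $\Gamma$ over $|D|$, since any continuous extension to $P$ is then a transversal. Over the smooth part of $|D|$, the previous construction gives arcs $\Gamma^{out}(p)$.

Let $y_0$ be a singular point of $|D|$. For each component through $y_0$, put $m_i=\mult_{y_0}D_i$ and $\mu_i=\lfloor m/\kappa_i\rfloor\geq m_i$. Choose coordinates at $y_0$ and a direction $\xi$ outside the tangent cone of $|D|$. Choose a small closed ball $B$ about $y_0$, meeting no other components or singular points, on which $\partial_\xi^{m_i}f_i\neq0$ for all these $i$. For $y=\pi(p)\in B$ let
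\[
\Gamma^{in}(p)=y+z\,\vartheta(p)\,\xi,\qquad|\vartheta(p)|=1.
\]
This has order at most $\sum\kappa_im_i\leq m$.

At most one component through $y_0$ has $\mu_i=1$, since this means $2\kappa_i>m$. If there is one, then $m_i=1$. In that case we choose $\vartheta(p)$ so that $\vartheta(p)\partial_\xi f_i$ is a positive multiple of $\zeta_i(p)$, in the local trivialisation in which $\sigma_i=f_i$. Otherwise we take $\vartheta=1$.

It remains to join $\Gamma^{in}$ to $\Gamma^{out}$ by a homotopy in $U_m$ over a spherical shell in $B$. We can then interpolate using the radius. In the shell the components $D_i$ are smooth and disjoint, so we treat them one at a time. For a jet $\gamma$ centred on $D_i$, let $\alpha_j$ be the coefficient of $z^j$ in $f_i\circ\gamma$. Then $\gamma\in U_m$ if and only if $\alpha=(\alpha_1,\dots,\alpha_{\mu_i})\neq0$.

If $\gamma=y+\sum v_jz^j$, then $\alpha_j$ is $df_i(v_j)$ plus a function of $y,v_1,\dots,v_{j-1}$. So we may use $\alpha$ in place of the normal components of $v_1,\dots,v_{\mu_i}$ as fibre coordinates. This identifies $U_m$, over this part of $D_i$, with the product of a vector bundle and $\mathbb{C}^{\mu_i}\setminus0$. We therefore need only compare the two maps $\alpha$.

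If $\mu_i=1$, they are positive multiples of each other. Suppose $\mu_i\geq2$. Each map has a nowhere vanishing coordinate, namely $\alpha_{m_i}$ for $\Gamma^{in}$ and $\alpha_1$ for $\Gamma^{out}$. Such a map is null-homotopic in $\mathbb{C}^{\mu_i}\setminus0$: move it linearly onto the corresponding axis, and then linearly to a point of another axis. So the two maps are homotopic.
\end{proof}

\section{Actions of Floer Solutions}\label{actions}
\subsection{The Equations}
Regard $S^2$ as the cylinder $\mathbb{R}_s\times(\mathbb{R}/\mathbb{Z})_t$ together with points $\pm\infty$. Use $z=e^{-2\pi(s+it)}$ as a coordinate at $+\infty$, and write $\Delta_s$ for the closed disc $\{s'\leq s\}$ containing $-\infty$.

A perturbation is a smooth function $Q(s,t,x)$ supported in $-2\leq s\leq-1$. The first equation we consider is
\begin{equation}\label{CR}
\partial_su+J\partial_tu+\nabla Q(u)=0.
\end{equation}
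A solution defined on all of $S^2$ determines an arc at $z=0$, and we denote its order of contact by $\ord_Du$.

For a solution on $\Delta_R$, a number $N\geq0$ and $0\leq s\leq R$, put $\psi=\phi\circ u-Ns$ and
\begin{equation}\label{uaction}
\cA_N(u,s)=N(1-\delta)-\int_{\Delta_s}u^*\omega-\int_{\partial\Delta_s}(\beta(\psi)-1)\,d^c\psi.
\end{equation}
The last integrand is smooth, because it vanishes near $u^{-1}|D|$. It also vanishes on $s=0$. On $s\geq0$ the map $u$ is holomorphic, so
\begin{equation}\label{positive}
u^*\omega+d\big((\beta(\psi)-1)d^c\psi\big)=\beta(\psi)\,u^*\omega+\beta'(\psi)\,d\psi\wedge d^c\psi\geq\delta\,u^*\omega.
\end{equation}
In particular, $\cA_N(u,s)$ is non-increasing in $s$.

Now suppose that $H$ is a Hamiltonian with $H\leq NG_T$ for all $T$, and let $R>0$. Choose a non-decreasing function $\rho(s)$ equal to $0$ for $s\leq R$ and to $1$ for $s\geq R+1$. Choose a smooth function $\varsigma(s)$ equal to $s$ for $s\leq R$ and constant for $s\geq R+1$. Set
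\[
K_s=Q+(1-\rho)NG_{Ns}+\rho H,\qquad I_s=J_{N\varsigma(s)}.
\]
The second equation is Floer's equation for maps $w:S^2\setminus\{+\infty\}\to M$,
\begin{equation}\label{Floer}
\partial_sw+I_s\partial_tw+\nabla K_s(w)=0,
\end{equation}
with the gradient taken in the metric $\omega(\cdot,I_s\cdot)$. Near $-\infty$ the function $K_s$ is constant and $I_s=J$. The action of a solution is
\[
\cA(w,s)=\int_0^1K_s(w)\,dt-\int_{\Delta_s}w^*\omega.
\]
For $s\geq0$ we have $\partial_sK_s\leq0$ by Lemma \ref{wave}, and so
\begin{equation}\label{decrease}
\frac d{ds}\cA(w,s)\leq-\int_0^1|\partial_sw|^2\,dt.
\end{equation}

\begin{lem}\label{gauge}
If $w$ solves \eqref{Floer}, then $u(s,t)=F_{Ns}^{-1}(w(s,t))$ solves \eqref{CR} on $\Delta_R$, and $\cA(w,s)=\cA_N(u,s)$ for $0\leq s\leq R$.
\end{lem}
\begin{proof}
For $s\leq0$ the maps and the equations coincide. For $0\leq s\leq R$, Lemma \ref{wave}(1) gives
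\[
\partial_sw+J_{Ns}\partial_tw+N\nabla G_{Ns}(w)=dF_{Ns}(\partial_su+J\partial_tu).
\]
Since $\partial_TF_T$ is a multiple of $Z$, we have $w^*\theta=\beta(\psi)u^*\theta$. Therefore $w^*\omega=u^*\omega+d((\beta(\psi)-1)u^*\theta)$. Also $K_s(w)=N(\beta(\psi)-\delta)$ and $d^c\psi=u^*\theta-N\,dt$. Stokes' theorem now gives \eqref{uaction}.
\end{proof}

\subsection{Passing to the Limit}

\begin{lem}\label{limit}
Let $R_j\to\infty$, $N_j\to N$ and $Q_j\to Q$. Suppose that $u_j:\Delta_{R_j}\to M$ solves \eqref{CR} for $Q_j$, and that $\cA_{N_j}(u_j,R_j)\geq A$ for all $j$. Then a subsequence converges on $S^2\setminus\{+\infty\}$, up to bubbling at finitely many points, to a solution $u:S^2\to M$ of \eqref{CR}. If $e\geq0$ is the total area of the bubbles, then
\begin{equation}\label{main_estimate}
A\leq\min\{N,\ord_Du\}-\omega(u)-e.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{positive},
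\[
\int_{\Delta_0}u_j^*\omega+\delta\int_{\Delta_{R_j}\setminus\Delta_0}u_j^*\omega\leq N_j-A.
\]
By \eqref{CR}, the first integral is at least $\frac12\int_{\Delta_0}|\partial_su_j|^2-\frac12\sup|\nabla Q_j|^2$. So the energies, measured in the fixed K\"ahler metric, are bounded. Gromov compactness and removal of singularities \cite[Chapter 4]{MS} give the limit $u$.

When $\Delta_s$ contains all the bubbling points in its interior, we have
\[
A\leq\lim_j\cA_{N_j}(u_j,s)=\cA_N(u,s)-e.
\]
It remains to let $s\to\infty$ in \eqref{uaction}. Write $\nu=\ord_Du$. If $\nu=\infty$, the boundary term vanishes for large $s$. Otherwise $\psi=(\nu-N)s+h$, with $h$ smooth near $z=0$, and $d^c\psi=(\nu-N)dt+d^ch$. The contribution of $d^ch$ tends to $0$. The remaining part of the boundary integral tends to $0$ if $\nu\geq N$, and to $(1-\delta)(N-\nu)$ if $\nu<N$. In every case,
\[
\lim_{s\to\infty}\cA_N(u,s)=(1-\delta)\min\{N,\nu\}-\omega(u).\qedhere
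\]
\end{proof}

\subsection{Choosing the Perturbation}

\begin{lem}\label{generic}
Let $S$ be a closed manifold and let $E\in\mathbb{R}$. There are arbitrarily $C^\infty$-small smooth families of perturbations $(Q_p)_{p\in S}$ such that, for all $p$, every solution $u:S^2\to M$ of \eqref{CR} for $Q_p$ has the following properties.
\begin{enumerate}
\item If $\omega(u)\leq E$, then $[u]$ is a sum, possibly empty, of classes of rational curves.
\item $\lct(D)\ord_Du\leq n+c_1(u)+\frac12\dim S$.
\end{enumerate}
If $S=P$ and there is a transversal of order $b$, we may also require the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item If $[u]=0$ and $u(-\infty)=\pi(p)$, then $\ord_Du\leq b$.
\end{enumerate}
\end{lem}
\begin{proof}
We show that (1) holds for all small families, that (3) holds on an open set containing arbitrarily small families, and that (2) holds on a dense set.

(1) As the perturbation tends to $0$, solutions with $\omega(u)\leq E$ have subsequences converging to $J$-holomorphic stable maps. Far along such a subsequence, the homology class is that of the limit.

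(3) A solution in the class $0$ for a small perturbation has small energy, so it is close to a constant. Constant spheres are regular. By the implicit function theorem, there is exactly one such solution with a given value at $-\infty$, and it depends continuously on this value and on the perturbation. Since $U_b$ is open and $P$ is compact, (3) is an open condition on small families.

To realise it, smooth the transversal and write it as $\exp_{\pi(p)}(\sum v_j(p)z^j)$. Let $\chi(s)$ equal $0$ for $s\leq-\frac74$ and $1$ for $s\geq-\frac54$, and put
\[
u_p=\exp_{\pi(p)}\Big(\chi(s)\sum_{j=1}^kv_j(p)(\epsilon z)^j\Big).
\]
Take $Q_p(s,t,\cdot)$ to be a linear function in the chart $\exp_{\pi(p)}$, multiplied by a cut-off, whose gradient at $u_p(s,t)$ is $-(\partial_su_p+J\partial_tu_p)$. Then $u_p$ is a solution with $\ord_Du_p\leq b$, and $Q_p\to0$ as $\epsilon\to0$.

(2) This is transversality for jets, as in \cite{CM}. Let the family vary in one of Floer's Banach spaces of smooth perturbations about a given family. The linearisation of the universal equation at $(Q,p,u)$ includes the operator
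\[
(\xi,\dot Q)\mapsto\mathbf{D}\xi+\nabla\dot Q_p(u),
\]
where $\mathbf{D}$ is a real Cauchy--Riemann operator on $u^*TM$ which equals $\bar\partial$ near $z=0$.

For each $l\geq0$, restricting to sections divisible by $z^l$ turns $\mathbf{D}$ into a real Cauchy--Riemann operator on $u^*TM\otimes\mathcal{O}(-l)$. Suppose an element of its cokernel annihilates all the sections $\nabla\dot Q_p(u)$. Then it vanishes on $-2<s<-1$, and so everywhere by unique continuation. Thus the universal operator is surjective for every $l$.

The case $l=0$ shows that the universal moduli space is a manifold. For general $l$, a section $\xi_0$ which is holomorphic near $z=0$ can be corrected to a tangent vector without changing its $(l-1)$-jet. So evaluation of jets at $z=0$ is a submersion from the universal moduli space to $M_{l-1}$.

By the Sard--Smale theorem, for a dense set of families the pairs $(p,u)$ in each homology class form a manifold of dimension $\dim S+2n+2c_1(u)$, whose jet maps are transverse to the strata of all the $C_a$, at all levels. If a jet of $u$ lies in $C_a$, the real codimension of $C_a$ is at most this dimension. Now apply Lemma \ref{codim}.
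\end{proof}

\section{Degree Argument}\label{degree}

\begin{prop}\label{upper}
Suppose that $[\omega]$ is integral and $m=\mult(D)\leq1/(3n+r)$. If there is a transversal of order $b$, then $c_{HZ}(M\setminus L)\leq b$.
\end{prop}

Suppose instead that $H$ is admissible on $M\setminus L$ and that $h=\max H>b$. Fix a point $x_0$ near which $H=h$. Choose $\delta$ and $N$ by Lemma \ref{wave}(3). Then choose $(Q_p)_{p\in P}$ by Lemma \ref{generic}, with $E=N$. For $\lambda\in[0,1]$ and $p\in P$, a $(\lambda,p)$-solution will mean a solution of \eqref{Floer} with $(N,H,Q)$ replaced by $(\lambda N,\lambda H,Q_p)$.

\begin{lem}\label{action_bound}
For $R$ sufficiently large, every $(\lambda,p)$-solution $w$ satisfies $\cA(w,R)<1$. If also $w(-\infty)=\pi(p)$, then $\cA(w,R)<h$.
\end{lem}
\begin{proof}
If not, take a sequence of counterexamples with $R_j\to\infty$ and with $(\lambda_j,p_j)$ converging to $(\lambda,p)$. Apply Lemmas \ref{gauge} and \ref{limit}, with $A=1$ for the first assertion and $A=h$ for the second.

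By \eqref{main_estimate}, the limit $u$ has $\omega(u)\leq N$, so its class is a sum of rational curves. Hence $d=\omega(u)+e$ is a non-negative integer. By Mori's cone theorem, $K_M+(n+1)[\omega]$ is nef \cite[Section 1.5]{Laz}, so $c_1(u)\leq(n+1)d$. Combining \eqref{main_estimate}, \eqref{skoda} and Lemma \ref{generic}(2), with $\dim P=2n+r$, gives
\[
A\leq m\left(2n+\tfrac r2+(n+1)d\right)-d.
\]
The right side decreases with $d$. It is less than $1$ when $d=0$, which proves the first assertion.

When $d\geq1$, the right side is at most $m(3n+\frac r2+1)-1\leq m\leq b<h$. So in the second case $d=0$. Then $[u]=0$ and there are no bubbles, so $u(-\infty)=\pi(p)$. Lemma \ref{generic}(3) and \eqref{main_estimate} give $h\leq\ord_Du\leq b$, a contradiction.
\end{proof}

Fix such an $R$. Fix also a connection on $P$ and a point $p_0\in\pi^{-1}(x_0)$. Let $\mathcal{B}$ be the Hilbert manifold of $W^{3,2}$ maps $w:S^2\to M$ with $[w]=0$ and $w(+\infty)=x_0$. For $w\in\mathcal{B}$, transport $p_0$ along the path $s\mapsto w(s,0)$ from $+\infty$ to $-\infty$. This defines a smooth map
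\[
\mathbf{p}:\mathcal{B}\to P,\qquad\pi(\mathbf{p}(w))=w(-\infty).
\]
Let $\mathcal{M}$ be the set of pairs $(\lambda,w)\in[0,1]\times\mathcal{B}$ such that $w$ is a $(\lambda,\mathbf{p}(w))$-solution. For such a pair, \eqref{decrease} shows that $\cA(w,s)$ decreases on $s\geq0$, and its limit is $\lambda h$.

\begin{lem}\label{compact}
The space $\mathcal{M}$ is compact.
\end{lem}
\begin{proof}
Take a sequence $(\lambda_j,w_j)$ in $\mathcal{M}$. We may assume that $(\lambda_j,\mathbf{p}(w_j))\to(\lambda,p)$. The energies are bounded, by \eqref{decrease} on $s\geq0$ and as in Lemma \ref{limit} on $\Delta_0$. So a subsequence converges on $S^2\setminus\{+\infty\}$, up to bubbling, to a $(\lambda,p)$-solution $w$ of finite energy.

If the bubbles have total area $e$, then $\cA(w,s)-e\geq\lambda h\geq0$ for large $s$. But $\cA(w,s)<1$ by Lemma \ref{action_bound}, and $e$ is an integer. So there are no bubbles.

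Along some sequence $s\to\infty$, the loops $w(s,\cdot)$ converge to a $1$-periodic orbit of $\lambda H$. By admissibility this is a constant $y$. So $\cA(w,\infty)\in\lambda H(y)+\mathbb{Z}$, while
\[
0\leq\lambda H(y)\leq\lambda h\leq\cA(w,\infty)<1.
\]
It follows that $\cA(w,\infty)=\lambda h$. By \eqref{decrease}, the energy of $w_j$ on $\{s\geq s_j\}$ therefore tends to $0$ for every sequence $s_j\to\infty$.

Let $V$ be a small open Darboux ball about $x_0$, with $H=h$ near $\overline V$. We claim that there is $s_*$ such that every $w_j$ maps $\{s\geq s_*\}$ into $V$. Otherwise, let $s_j$ be the largest $s$ for which $w_j(s,\cdot)$ is not contained in $V$, and pass to a subsequence with $s_j\to\infty$. The energy on $\{s\geq s_j-1\}$ tends to $0$. Hence a subsequence of the loops $w_j(s_j,\cdot)$ converges to a $1$-periodic orbit of $\lambda H$, which must be a constant in $\partial V$. On $\{s\geq s_j\}$, the map $w_j$ is thus a holomorphic disc through $x_0$ whose boundary stays away from $x_0$ and whose area tends to $0$. This contradicts the monotonicity lemma, and proves the claim.

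Near $+\infty$ the $w_j$ are therefore holomorphic maps of bounded energy into $V$, where no bubbles can form. So a subsequence converges smoothly on all of $S^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Each $w\in\mathcal{B}$ maps a neighbourhood of $+\infty$ into the region where $H$ is constant, and this holds locally uniformly in $w$. So the equation defining $\mathcal{M}$ is a smooth section of a Hilbert bundle over $[0,1]\times\mathcal{B}$. The dependence on $\mathbf{p}(w)$ contributes a term of finite rank to the linearisation. For each $\lambda$ the section is therefore Fredholm, of index $2n-2n=0$.

By Lemma \ref{compact}, the number of zeros modulo $2$, counted after a small abstract perturbation, is defined and is independent of $\lambda$. For $\lambda=0$ the equation is \eqref{CR} with perturbation $Q_{\mathbf{p}(w)}$. We scale this perturbation down to $0$. Since it is small and $[w]=0$, all solutions along the way have small energy, so they form a compact set. At the end the only solution is the constant map to $x_0$, which is regular.

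The count is therefore $1$, and there is a pair $(1,w)\in\mathcal{M}$. By Lemma \ref{action_bound},
\[
h=\cA(w,\infty)\leq\cA(w,R)<h,
\]
which is absurd.
\end{proof}

\subsection{Proof of Main Theorems}

\begin{proof}[Proof of Theorem \ref{T:1}]
The upper bounds follow from Proposition \ref{upper}, Lemma \ref{transversals} and \eqref{skoda}. The lower bound is \eqref{lower}, which is proved in Section \ref{lower_bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
We use the following standard consequence of the definition of spectral invariants \cite{PSS,FOOO}. Suppose that $H'$ is non-degenerate, and consider Floer data on the plane whose Hamiltonian is constant near $-\infty$ and equals $H'$ for large $s$. Then there is a solution $w$ with
\begin{equation}\label{PSSfact}
\lim_{s\to\infty}\cA(w,s)\geq c([M],H').
\end{equation}
Indeed, the Piunikhin--Salamon--Schwarz cycle defined by these data represents $[M]$, so it contains a capped orbit of action at least $c([M],H')$. The compactified moduli space of that orbit is non-empty. Discarding the bubbles and the broken Floer trajectories from one of its elements can only increase the action.

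Let $H$ be supported in $M\setminus L$, and choose $\delta$ and $N$ by Lemma \ref{wave}(3). Let $H'\leq H$ be non-degenerate and $C^0$-close to $H$, and put $A=c([M],H')$. Choose $Q$ by Lemma \ref{generic}, with $S$ a point and $E=N-A$.

For every $R$, \eqref{PSSfact} and \eqref{decrease} give a solution of \eqref{Floer} for $H'$ with $\cA(w,R)\geq A$. Let $R\to\infty$. Lemmas \ref{gauge} and \ref{limit} produce a sphere $u$ with $\omega(u)\leq N-A$ and $A\leq\ord_Du-\omega(u)$. Its class is a sum of rational curves, so nefness gives $c_1(u)\leq\lct(D)\,\omega(u)$. By Lemma \ref{generic}(2),
\[
A\leq\frac{n+c_1(u)}{\lct(D)}-\omega(u)\leq\frac n{\lct(D)}.
\]
Letting $H'\to H$ proves the first assertion.

For any smooth function $f$ and any $\eta>0$, we have $f\leq\max_Lf+\eta+H$ for some $H$ supported in $M\setminus L$. By monotonicity of spectral invariants and the bound just proved,
\[
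\lim_{j\to\infty}\frac{c([M],jf)}j\leq\max_Lf.
\]
This is the definition of superheaviness \cite{EP}. Finally, $c([M],H)=\max H$ for admissible $H$, on any closed symplectic manifold \cite{Usher}. This gives the bound on $c_{HZ}$.
\end{proof}

\section{Ball Embeddings from Points of High Multiplicity}\label{lower_bounds}
It remains to prove \eqref{lower}. We adapt the construction of K\"ahler balls by regularised maxima from \cite{WN}. For balls obtained from singular curves in real dimension four, see \cite{Op}. We use a regularised maximum which agrees with the true maximum wherever its two arguments differ by at least $1$. It preserves strict plurisubharmonicity \cite[Lemma I.5.18]{Dem}.

\begin{prop}\label{balls}
If $0<A<\min\{\mult_xD,\varepsilon(x)\}$ for some $x\in M$, then the ball of capacity $A$ embeds symplectically in $M\setminus L$.
\end{prop}
\begin{proof}
Choose $A<A_1<A_2<\min\{\mult_xD,\varepsilon(x)\}$. Choose $\delta$ with $(1-\delta)\mult_xD\geq A_2$, and $T$ with $L\subset\{\phi<T\}$. Let $y$ be holomorphic coordinates centred at $x$.

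A K\"ahler form in the class $[\omega]-A_2[E]$ on the blow-up gives a smooth function $\psi_0$ on $M\setminus\{x\}$ with $\omega+dd^c\psi_0>0$ and $\psi_0=\frac{A_2}{2\pi}\log|y|+O(1)$. After subtracting a constant, $\psi_0<-(1-\delta)\phi-1$ on $\{\phi\leq T\}$.

Let $\psi_1$ be the regularised maximum of $\psi_0$ and $-(1-\delta)\phi$. Then $\omega+dd^c\psi_1$ is a K\"ahler form on $M\setminus\{x\}$, and $\psi_1=-(1-\delta)\phi$ on $\{\phi\leq T\}$. By the choice of $\delta$, we also have $\psi_1\leq\frac{A_2}{2\pi}\log|y|+O(1)$ near $x$.

On a small closed coordinate ball $W\subset\{\phi>T\}$ about $x$, write $\omega+dd^c\psi_1=dd^cv$, where $v-\psi_1$ is smooth. Put
\[
g_\epsilon=\frac{A_1}{4\pi}\log(\epsilon^2+|y|^2)-C,
\]
with $C$ chosen so that $g_\epsilon<v-1$ near $\partial W$ for all $\epsilon\leq1$. The form $dd^cg_\epsilon$ is a Fubini--Study form, which makes $\mathbb{C}^n$ symplectomorphic to the open ball of capacity $A_1$. So there is $\varrho$, independent of $\epsilon$, such that $(\{|y|<\epsilon\varrho\},dd^cg_\epsilon)$ contains a ball of capacity $A$. Since $A_1<A_2$, we have $g_\epsilon>v+1$ on this set when $\epsilon$ is small.

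Replace $v$ by the regularised maximum of $v$ and $g_\epsilon$. We obtain a K\"ahler form $\omega'=\omega+dd^c\psi_2$ on $M$ which contains a ball of capacity $A$ inside $W$, and which has $\psi_2=-(1-\delta)\phi$ on $\{\phi<T\}$.

The form $\omega_T$ of \eqref{omegaT} is $\omega+dd^c\psi_3$, where $\psi_3=\int_0^\phi(\beta(q-T)-1)\,dq$ also equals $-(1-\delta)\phi$ on $\{\phi<T\}$. Moser's isotopy for the linear path from $\omega'$ to $\omega_T$ is therefore the identity on $\{\phi<T\}$. So the ball embeds in $(\{\phi\geq T\},\omega_T)$.

Finally, $F_T$ is a symplectomorphism from $(M,\omega_T)$ to $(M,\omega)$. It maps $\{\phi<T\}$ onto $\varphi^{\log\delta}(\{\phi<T\})$, which contains $L$ by Lemma \ref{contraction}. The image of the ball is therefore disjoint from $L$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFO} P. Albers, U. Frauenfelder and A. Oancea, \emph{Local systems on the free loop space and finiteness of the Hofer--Zehnder capacity}, arXiv:1509.02455.
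\bibitem{BDHO} J.-F. Barraud, M. Damian, V. Humili\`ere and A. Oancea, \emph{Floer homology with DG coefficients. Applications to cotangent bundles}, arXiv:2404.07953.
\bibitem{Biran} P. Biran, \emph{Lagrangian barriers and symplectic embeddings}, Geom. Funct. Anal. 11 (2001), 407--464.
\bibitem{BSV} M. S. Borman, N. Sheridan and U. Varolgunes, \emph{Quantum cohomology as a deformation of symplectic cohomology}, arXiv:2108.08391.
\bibitem{BFLN} N. Budur, J. Fern\'andez de Bobadilla, Q. T. L\^e and H. D. Nguyen, \emph{Cohomology of contact loci}, J. Differential Geom. 120 (2022).
\bibitem{CM} K. Cieliebak and K. Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007).
\bibitem{Dem} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book.
\bibitem{EP} M. Entov and L. Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. 145 (2009).
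\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Spectral invariants with bulk, quasi-morphisms and Lagrangian Floer theory}, Mem. Amer. Math. Soc. 260 (2019).
\bibitem{Ga1} E. Gathercole, \emph{Superheavy skeleta for non-normal crossings divisors}, arXiv:2408.13187.
\bibitem{Ga2} E. Gathercole, \emph{Widths of complements of skeleta}, arXiv:2602.06863.
\bibitem{HV} H. Hofer and C. Viterbo, \emph{The Weinstein conjecture in the presence of holomorphic spheres}, Comm. Pure Appl. Math. 45 (1992).
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.
\bibitem{Lu} G. Lu, \emph{An extension of Biran's Lagrangian barrier theorem}, arXiv:math/0111183.
\bibitem{MP} D. McDuff and L. Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. 115 (1994).
\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.
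\bibitem{McL} M. McLean, \emph{Floer cohomology, multiplicity and the log canonical threshold}, Geom. Topol. 23 (2019).
\bibitem{Mus} M. Musta\c{t}\u{a}, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. 15 (2002).
\bibitem{Op} E. Opshtein, \emph{Symplectic packings in dimension 4 and singular curves}, J. Symplectic Geom. 13 (2015).
\bibitem{OS} E. Opshtein and F. Schlenk, \emph{Liouville polarisations and the rigidity of their Lagrangian skeleta in dimension 4}, arXiv:2407.09408.
\bibitem{PSS} S. Piunikhin, D. Salamon and M. Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in Contact and Symplectic Geometry, Cambridge Univ. Press, 1996.
\bibitem{RW} J. Ross and D. Witt Nystr\"om, \emph{Analytic test configurations and geodesic rays}, arXiv:1101.1612.
\bibitem{Sun} Y. Sun, \emph{Spectral diameter of negatively monotone manifolds}, arXiv:2410.21416.
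\bibitem{TV} D. Tonkonog and U. Varolgunes, \emph{Super-rigidity of certain skeleta using relative symplectic cohomology}, arXiv:2003.07486.
\bibitem{Usher} M. Usher, \emph{The sharp energy-capacity inequality}, Commun. Contemp. Math. 12 (2010).
\bibitem{WN} D. Witt Nystr\"om, \emph{Okounkov bodies and the K\"ahler geometry of projective manifolds}, arXiv:1510.00510.
\end{thebibliography}
\end{document}
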